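# On the signal-to-noise advantage of superthermal light in ghost imaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superthermal light has been reported to raise the contrast of ghost images without raising their signal-to-noise ratio (SNR). We show that this limitation comes from the correlation function used to build the image. For a binary object covering $M$ speckles and imaged with $N$ frames, we find the exact maximum SNR of thermal light over all pixel-by-pixel correlations. It never exceeds $\sqrt{N/(M-2)}$. Speckled-speckle light does no better, whereas frequency-doubled thermal light has no finite maximum. We then optimize the light statistics for two stricter figures of merit, at a large mean number $\bar n$ of detected photons per frame and with shot noise included. The best squared contrast-to-noise ratio is of order $(N/M)\ln\bar n$, against at most order $N/M$ for thermal light. Finally, a suitable superthermal source, decoded pixel by pixel, recovers a sparse object with asymptotically as few frames as any classical illumination combined with any algorithm.

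---

In ghost imaging (GI) and differential ghost imaging (DGI), an image is obtained by correlating the total light transmitted by an object with a spatially resolved record of the illumination [1,2]. It is therefore natural to expect better images from superthermal light, whose second-order autocorrelation $g^2$ exceeds the thermal value of 2. Cassina *et al.* [3] tested this expectation numerically for two sources. They found a larger contrast but no gain in signal-to-noise ratio (SNR), and concluded that thermal light is preferable in practice. A further study of one of the sources agreed [4]. Recent sources with $g^2\simeq37$ have been shown to improve the visibility [5]. For the standard correlation it is known that a large intensity variance helps against detection noise, but leaves the noiseless SNR unchanged [6].

The reconstruction can also be changed. Integer and fractional powers of the signals have been compared [7–10], also for non-Rayleigh speckles [11]. These studies concern particular families of correlation functions, so they do not determine what a given source can achieve. In this Letter we optimize over all correlation functions, and then over the source. We prove four results, labelled (i)–(iv). The first two concern the sources and the SNR of Ref. [3]. The last two show that superthermal light keeps an unbounded advantage under stricter criteria.

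We use the standard model of independent speckle-sized cells [10]. The field contains $F$ cells, of which $M\ge3$ are transparent and the others opaque. The intensity $I_x$ of cell $x$ is known from the reference arm. It is measured in detected photons per frame and has mean $m$. The bucket intensity $B$ is the sum of $I_x$ over the transparent cells, with mean $\bar n=Mm$. The bucket count $Y$ is Poissonian with mean $B$. By noiseless detection we mean $Y=B$, as in the simulations of Ref. [3]. The $N$ frames are independent, and sources are always compared at equal $m$.

Let $X_x$ be independent exponential variables of unit mean. Thermal light, speckled-speckle light (case A) and frequency-doubled thermal light (case B) are described by

$$
I^{\rm th}_x=mX_x,\qquad I^{\rm A}_x=mWX_x,\qquad I^{\rm B}_x=\tfrac m2X_x^2. \tag{1}
$$

Here $W$ is an independent random factor of unit mean, produced by the first diffuser and common to all cells. For exponential $W$, the peak and background values of $g^2$ are $(2,1)$, $(4,2)$ and $(6,1)$, as in Ref. [3]. Apart from case A, a "source" will mean any distribution of independent, identically distributed cell intensities.

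We consider all reconstructions of the form

$$
G(x)=\frac1N\sum_{n=1}^N f(Y_n,I_{x,n}), \tag{2}
$$

and call $f$ the kernel. Let $P_1$ and $P_0$ be the distributions of $(Y,I_x)$ for an object cell and a background cell. They have the same marginals, and $P_0$ is their product. We write $\Lambda=dP_1/dP_0$ and $d=\langle f\rangle_1-\langle f\rangle_0$. The SNR of Ref. [3] and the contrast-to-noise ratio (CNR) [7,10] are given by

$$
{\rm SNR}^2=\frac{Nd^2}{{\rm Var}_0f},\qquad
{\rm CNR}^2=\frac{Nd^2}{{\rm Var}_0f+{\rm Var}_1f}. \tag{3}
$$

Subtracting $\langle f|Y\rangle_0$ from $f$ shifts all pixels equally and turns ${\rm Var}_0f/N$ into the pixel-to-pixel variance of the background. The optimal SNR is thus the same whether noise is measured across pixels or across repetitions. Since $d=\langle(f-\langle f\rangle_0)(\Lambda-1)\rangle_0$, the Cauchy–Schwarz inequality gives

$$
\sup_f{\rm SNR}^2=N\chi^2,\qquad \chi^2=\langle\Lambda^2\rangle_0-1. \tag{4}
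$$

When $\chi^2$ is finite, the supremum is attained by $f=\Lambda-1$.

**(i)** *For thermal light, with $\eta=m/(1+m)$ and $(M)_k=M(M+1)\cdots(M+k-1)$,*

$$
\max_f{\rm SNR}^2=N\sum_{k\ge1}\frac{k!\,\eta^k}{(M)_k}\le\frac{N\eta}{M-2}. \tag{5}
$$

*For noiseless detection the maximum is $N/(M-2)$. Case A never exceeds the thermal maximum, even if the kernel may use $W$.*

To prove this, let $X$ belong to an object cell and put $S=B/m$. The ratio $X/S$ is independent of $S$ and has the ${\rm Beta}(1,M-1)$ distribution. Given $Y$, the variable $S$ is gamma distributed with shape $M+Y$ and rate $1+m$. Hence

$$
\langle X^k|S\rangle=\frac{k!\,S^k}{(M)_k},\qquad
\langle S^k|Y\rangle=\frac{(M+Y)_k}{(1+m)^k},\qquad
\langle Y^k|X\rangle=m^kX^k+\dots, \tag{6}
$$

where the dots stand for lower powers of $X$. Conditioning first on $Y$ and then on $X$ therefore preserves the degree $k$ of a polynomial in $X$ and multiplies its leading coefficient by $\lambda_k=k!\,\eta^k/(M)_k$. For $\eta=1$ these eigenvalues are known [12].

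The Laguerre polynomials $\ell_k(X)$ form a complete orthonormal system, and each is orthogonal to all lower degrees. Thus $\langle\langle\ell_k|Y\rangle^2\rangle=\lambda_k$. The coefficients of $\Lambda(Y,\cdot)$ in this system are $\langle\ell_k|Y\rangle$, so Parseval's identity gives $\langle\Lambda^2\rangle_0=\sum_{k\ge0}\lambda_k$. Writing $k!/(M)_k$ as a moment of the beta distribution, we obtain

$$
\chi^2_{\rm th}(m)=(M-1)\int_0^1\frac{mt\,(1-t)^{M-2}}{1+m(1-t)}\,dt. \tag{7}
$$

For $\eta=1$, that is $m\to\infty$, this equals $1/(M-2)$. The inequality in Eq. (5) follows from $\eta^k\le\eta$.

In case A, the light is thermal with mean $mW$ once $W$ is given. The optimum over kernels $f(Y,I_x,W)$ is then $N\langle\chi^2_{\rm th}(mW)\rangle$. This is at most $N\chi^2_{\rm th}(m)$, because Eq. (7) is concave in $m$. The bounds also cover the DGI of Ref. [3], which uses the light in a separate background region. Given $W$, that signal is independent of $(Y,I_x)$ and leaves $\Lambda$ unchanged.

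The situation is very different in case B. We say that a kernel has rank at most $r$ if it is a sum of $r$ products $u(Y)v(I_x)$ of square-integrable functions.

**(ii)** *For every source and every kernel of rank at most $r$,*

$$
{\rm SNR}^2\le rN/M. \tag{8}
$$

*In case B with noiseless detection, the supremum over these kernels equals $rN/M$ for every $r$. With shot noise, the SNR in case B is unbounded over all kernels for every $m>0$.*

Centring each factor leaves $d$ unchanged and does not increase ${\rm Var}_0f$. By a singular-value decomposition we can then write $f=\sum_{s\le r}c_su_s(Y)v_s(I_x)$, with two orthonormal families of zero mean, so that ${\rm Var}_0f=\sum c_s^2$. For fixed $s$, the $M$ variables $v_s(I_x)$ of the object cells are orthonormal and equally correlated with $u_s(Y)$. Bessel's inequality gives $M\langle u_sv_s\rangle_1^2\le1$, which is the bound of Dembo, Kagan and Shepp [13]. The Cauchy–Schwarz inequality now yields Eq. (8).

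In case B, put $\kappa=m/2$, so that $\Pr(I_x\ge t)=e^{-\sqrt{t/\kappa}}$. This Weibull distribution is subexponential [14], which implies

$$
\lim_{t\to\infty}\frac{\Pr(B\ge t)}{\Pr(I_x\ge t)}=M. \tag{9}
$$

Choose integers $t_1<\dots<t_r$ and define

$$
\alpha_s=\Pr(I_x\ge t_s),\qquad \beta_s=\Pr(Y\ge t_s),\qquad \rho_s=P_1(I_x\ge t_s,\;Y\ge t_s).
$$

Let $v_s$ and $u_s$ be the indicators of the first two events, normalized to zero mean and unit variance, and take $f=\sum_su_sv_s$. Then

$$
d=\sum_{s=1}^r\frac{\rho_s-\alpha_s\beta_s}{\sqrt{\alpha_s\beta_s(1-\alpha_s)(1-\beta_s)}}. \tag{10}
$$

Let all the thresholds diverge, with $\alpha_{s+1}/\alpha_s\to0$. For $s<s'$ we have $\langle v_sv_{s'}\rangle\sim\sqrt{\alpha_{s'}/\alpha_s}\to0$, and hence ${\rm Var}_0f\to r$. For noiseless detection, $\rho_s=\alpha_s$ and $\beta_s/\alpha_s\to M$. Thus $d\to r/\sqrt M$ and ${\rm SNR}^2\to rN/M$.

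With shot noise we still have $\rho_s\ge\alpha_s/2$, because a Poisson variable of integer mean $t$ has median $t$. To bound $\beta_s$, note that Eq. (9) provides a constant $c'$ with $\Pr(\sqrt B\ge z)\le c'e^{-z/\sqrt\kappa}$ for all real $z$. Chernoff's bound gives $\Pr(Y\ge t|B)\le e^{-(\sqrt t-\sqrt B)^2}$ for $t\ge B$. Let $Z\ge0$ be an independent variable with $\Pr(Z\ge z)=e^{-z^2}$. Then

$$
\beta_s\le\Pr(\sqrt B+Z\ge\sqrt{t_s})\le c\,\alpha_s,\qquad c=c'\langle e^{Z/\sqrt\kappa}\rangle<\infty. \tag{11}
$$

Equation (10) gives $\liminf{\rm SNR}^2\ge rN/(4c)$. Since $c$ does not depend on $r$, this proves (ii).

Result (ii) explains the equality observed in Ref. [3]. To leading order in $1/N$, a normalized correlation of any order has the SNR of a centred kernel of rank one. It therefore cannot exceed $\sqrt{N/M}$, a value that the ordinary covariance already reaches for noiseless thermal light.

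A polynomial of rank two is enough to break the tie. For noiseless detection, let $y$ and $z$ be $I_x$ and $B$ normalized to zero mean and unit variance. Put $\gamma=\langle y^3\rangle$ and $\Sigma=\langle y^4\rangle-\gamma^2-1$. We use the quadratic functions of Johnson [12], $\varphi=y^2-\gamma y-1$ and $\Phi=z^2-\gamma z/\sqrt M-1$. They have zero mean and are orthogonal to $y$ and $z$, respectively. They satisfy $\langle\varphi^2\rangle=\Sigma$, $\langle\Phi^2\rangle=(\Sigma+2M-2)/M$ and $\langle\varphi\Phi\rangle_1=\Sigma/M$. Hence

$$
f=\frac{yz}{\sqrt M}+\frac{\varphi\,\Phi}{\Sigma+2M-2}
\quad\text{gives}\quad
{\rm SNR}^2=\frac NM\left(1+\frac{\Sigma}{\Sigma+2M-2}\right). \tag{12}
$$

In case B, the moments $\langle X^{2k}\rangle=(2k)!$ give $\Sigma=42.912$. Equation (12) then exceeds the thermal maximum for every $M\ge5$. For $M=10$ the two values are $0.170N$ and $0.125N$.

The much larger gains in (ii) come from rare, bright frames, and can be observed only if $N$ is large enough to sample them. These frames also add noise inside the object, which the SNR ignores. We therefore turn to the CNR, which includes that noise, and allow the source to be chosen. From now on the detection is Poissonian.

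**(iii)** *For all sufficiently large $\bar n$ and all $M\ge\ln\bar n$,*

$$
\frac{N}{4M}\left\lfloor\log_{16}\frac{\bar n}{32}\right\rfloor\;\le\;\sup_{{\rm source},\,f}{\rm CNR}^2\;\le\;\frac NM\ln\bar n. \tag{13}
$$

*The lower bound is achieved by a superthermal source and requires only $\bar n\ge512$ and $M\ge\ln\bar n$. For thermal light and $M\ge4$, every kernel has ${\rm CNR}^2<0.6N/(M-3)$ at every brightness.*

We start from the upper bounds. Let $D=\langle\ln\Lambda\rangle_1$ be the mutual information between $Y$ and one object cell, and $J$ that between $Y$ and $B$. The cells are independent, so their individual informations add up to at most their joint information:

$$
MD\le J\le J_{\max}(\bar n)=\left[\tfrac12+o(1)\right]\ln\bar n. \tag{14}
$$

Here $J_{\max}$ is the supremum of $J$ over all distributions of $B\ge0$ with mean at most $\bar n$. Its asymptotic form is that of the capacity of the discrete-time Poisson channel [15].

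Put $\Delta=\langle(\Lambda-1)^2/(\Lambda+1)\rangle_0$, and shift $f$ so that $\langle f\rangle_1=-\langle f\rangle_0=d/2$. The Cauchy–Schwarz inequality gives

$$
d^2\le\Delta\,\langle f^2(\Lambda+1)\rangle_0=\Delta\left({\rm Var}_0f+{\rm Var}_1f+d^2/2\right).
$$

We also use the known inequality $\Delta\le32D/27$. It holds because $(t-1)^2/(t+1)$ and $t\ln t-t+1$ vanish at $t=1$ together with their first derivatives, while the ratio of their second derivatives is $8t/(t+1)^3\le32/27$. Therefore, for $D<27/16$,

$$
{\rm CNR}^2\le\frac{32ND}{27-16D}. \tag{15}
$$

For large $\bar n$, Eq. (14) gives $D\le0.55(\ln\bar n)/M\le0.55$, and the upper bound in Eq. (13) follows.

For thermal light, $D$ is at most its noiseless value $H(M)-H(M-1)$. Here $H(s)=s+\ln\Gamma(s)+(1-s)\psi(s)$ is the entropy of the gamma distribution, and $\psi$ is the digamma function. From $\psi'(s)>1/s+1/(2s^2)$ we get $H'(s)<(s+1)/(2s^2)<1/(2s-2)$ for $s>1$. Thus

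$$
D_{\rm th}<\frac1{2(M-2)}, \tag{16}
$$

and Eq. (15) gives ${\rm CNR}^2<16N/(27M-62)<0.6N/(M-3)$.

For the lower bound we use programmed illumination, as in computational GI [16]. The idea is to make each digit of the bucket count report on a different set of cells. Let $K=\lfloor\log_{16}(\bar n/32)\rfloor$. Each cell takes each of the intensities $a4^j$, $j=0,\dots,K-1$, with probability $1/(2M)$, and is otherwise dark. The mean count is $\bar n$ if

$$
a=\frac{6\bar n}{4^K-1}>192\cdot4^K .
$$

A cell is lit with probability $p=K/(2M)$, so $g^2\ge1/p>5$. To define the kernel, round $Y/a$ to the nearest integer and write it in base 4. For a dark cell, set $f=0$. For a cell at level $j$, set $f=-1$ if digit $j$ is zero and $f=+1$ otherwise.

Condition on cell $x$ being at level $j$. Let $n_i$ be the number of object cells other than $x$ at level $i$. The union bound gives $\Pr(n_i\ge l)\le2^{-l}/l!$. Two kinds of error can affect digit $j$:

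- *Rounding.* By Chebyshev's inequality, the rounded value differs from $B/a$ with probability at most $4\langle B\rangle/a^2$. The conditional mean of $B$ is below $a4^K/6$ if $x$ is a background cell, and below $5a4^K/12$ if it is an object cell. The two error probabilities add up to less than $0.013$.
- *Carry.* No carry reaches digit $j$ if $n_{j-l}\le2l$ for all $1\le l\le j$, since $\sum_{l\ge1}2l\,4^{-l}=8/9$. For either kind of cell, this condition fails with probability at most $\sinh\frac12-\frac12<0.0212$.

Without these errors, digit $j$ equals $n_j$ modulo 4 for a background cell, and $n_j+1$ modulo 4 for an object cell. In the first case it vanishes whenever $n_j=0$, which has probability $(1-\frac1{2M})^M\ge(5/6)^3$. In the second case it can vanish only if $n_j\ge3$, which has probability at most $1/48$. The two probabilities of reading a zero thus differ by at least

$$
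(5/6)^3-1/48-2(0.0212)-0.013>1/2. \tag{17}
$$

It follows that $d\ge p$. Both variances are at most $\langle f^2\rangle=p$. Hence ${\rm CNR}^2\ge Np/2=NK/(4M)$, which proves (iii).

As an example, $\bar n=1.4\times10^{11}$, or about 53 nJ of detected light per frame at 523 nm, gives $K=8$. For $M\ge30$ this source reaches a given CNR with less than one third of the frames that thermal light needs with its best kernel.

Finally, we compare with reconstructions outside Eq. (2), such as the DGI of Ref. [2], compressive methods and adaptive schemes [17]. A criterion that applies to all of them is the number of frames needed to recover the object exactly. Let the object be a uniformly random set of $M$ cells, and let $F\to\infty$ at fixed $M$ and $\bar n$. We define the frame cost $\nu$ as the infimum of the limiting ratios $N/\ln F$ for which the error probability can tend to zero. A reconstruction is *pixelwise* if it applies the same test to the record $(Y_n,I_{x,n})_{n\le N}$ of each cell. Thresholding $G(x)$ is an example.

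**(iv)** *As $\bar n\to\infty$, uniformly for $M\ge\ln\bar n$, there are superthermal sources for which thresholding Eq. (2) achieves*

$$
\nu=[2+o(1)]\,\frac{M}{\ln\bar n}. \tag{18}
$$

*No algorithm achieves a smaller leading term with any classical illumination, even correlated or adaptive, whose mean bucket count is at most $\bar n$ in each frame. For thermal light,*

$$
\nu>2(M-2)\quad\text{(pixelwise)},\qquad \nu\ge\frac{M}{\ln(1+m)}\quad\text{(any algorithm)}. \tag{19}
$$

We first show that the optimal pixelwise cost of a source is $1/D$. The argument is that of separate decoding in group testing [18,19]. Fix $\delta>0$, take $N=\lceil(1+\delta)(\ln F)/D\rceil$ and $f=\ln\Lambda$, and accept a cell if $NG(x)\ge(1+\delta/2)\ln F$. By the law of large numbers, all $M$ object cells are accepted with probability tending to one. Since $\langle\Lambda\rangle_0=1$, Markov's inequality bounds the acceptance probability of each background cell by $F^{-1-\delta/2}$. The total error probability therefore vanishes.

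For the converse we use a standard consequence of the data-processing inequality. If an event has probability at least $\pi_1$ under one distribution and at most $\pi_0\le1$ under another, then

$$
\text{relative entropy}\;\ge\;\pi_1\ln(1/\pi_0)-\ln2. \tag{20}
$$

Given the bucket record, a pixelwise test accepts the background cells independently, with some common probability $\epsilon$. Reliable recovery requires $\epsilon\le1/(F-M)$ with probability tending to one. Apply Eq. (20) to the event that this inequality holds and the cell is accepted. The result is $ND\ge[1-o(1)]\ln F$. Thus $\nu=1/D$, and Eq. (16) gives the first bound in Eq. (19).

For arbitrary algorithms we use the usual channel-coding argument for support recovery [20]. The count $Y_n$ depends on the object, the patterns and the earlier counts only through $B_n$. By the chain rule, frame $n$ supplies at most the mutual information between $B_n$ and $Y_n$. Fano's inequality requires a total of $[1-o(1)]\ln\binom FM$, which is asymptotic to $M\ln F$. Hence $\nu\ge M/J_{\max}$ in general, and $\nu\ge M/J$ for a given source. With Eq. (14), this proves that Eq. (18) cannot be improved.

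For thermal light, repeat the Parseval argument of (i) with $S$ in place of $X$. By Eq. (6) the eigenvalues are now $\eta^k$, and their sum is $1+m$. Jensen's inequality gives $J\le\ln(1+m)$, which is the second bound in Eq. (19).

It remains to construct a source that saturates Eq. (14). We use the theorem of Bose and Chowla [21]: for every prime $q$ and every $h\ge2$, there are $q$ integers $0<e_j<q^h$ whose sums of $h$ terms are all distinct, with repetitions allowed and order ignored. Such sets have been used to identify simultaneous users of a communication channel [22].

Fix $0<\delta<1/2$, and put $h=\lceil\delta^{-3}\rceil$, $b_j=hq^h+e_j$ and $L=h(h+1)q^h$. A sum of $l\le h$ of the $b_j$ is smaller than $L$. It determines $l$, through integer division by $hq^h$. It then determines its terms, as one sees by adding $h-l$ copies of $b_1$. Let $q$ be the largest prime for which $4L^2\le\delta\bar n$. By Bertrand's postulate,

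$$
h\ln q=\tfrac12\ln\bar n-O_\delta(1). \tag{21}
$$

Light each cell with probability $p=(1-\delta)h/M$. Give a lit cell the intensity $ab_j$, with $j$ uniformly distributed. Since $M\ge\ln\bar n$, we have $p<1/2$ for large $\bar n$, and so $g^2\ge1/p>2$. Choose $a$ to make the mean count equal to $\bar n$, which implies $a\ge\bar n/L$. From the nearest integer to $Y/a$, decode a list of at most $h$ levels. The list is empty if that integer is not an admissible sum.

Suppose that $x$ is a lit object cell. The number of other lit object cells has mean at most $(1-\delta)h$ and variance at most $h$. It reaches $h$ with probability at most $1/(\delta^2h)\le\delta$. Otherwise $B<aL$, and shot noise spoils the rounding with probability at most $4L/a\le\delta$. The level of $x$ is therefore in the list with probability at least $1-2\delta$. For a lit background cell, the level is independent of the list and belongs to it with probability at most $h/q$.

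A cell is lit with the same probability under $P_1$ and $P_0$. The chain rule for relative entropy and Eqs. (20) and (21) thus give

$$
MD\ge Mp\left[(1-2\delta)\ln\frac qh-\ln2\right]
=\tfrac12(1-\delta)(1-2\delta)\ln\bar n-O_\delta(1). \tag{22}
$$

The remainder does not depend on $M$. Since $\delta$ is arbitrary and $\nu=1/D$, this proves (iv).

With pixelwise reconstruction, superthermal light thus saves a factor of at least $[1-o(1)]\ln\bar n$ in frames, and hence in total dose. If $m$ is fixed and $M$ grows, it also beats thermal light processed by any algorithm, by the diverging factor $[1-o(1)]\ln\bar n/[2\ln(1+m)]$ or more. In that regime large fluctuations are necessary. Indeed, comparison with a Poisson distribution of mean $\bar n$ gives, for every source,

$$
J\le\left\langle B\ln\frac B{\bar n}\right\rangle\le\frac{{\rm Var}\,B}{\bar n}=m\,(g^2-1), \tag{23}
$$

so no family of sources with bounded $g^2$ can reach Eq. (18) at fixed $m$.

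These results assume binary objects and an exact reference record. We do not claim that case B improves the CNR in bright light. The sources in (iii) and (iv) are matched to the object area, and they require well-extinguished dark cells and a detector that is linear over a wide range. The two bounds in Eq. (13) differ asymptotically by a factor of about 11. Equation (18) has the optimal constant, but our construction approaches it slowly.

In conclusion, the equality between the SNR of thermal and frequency-doubled light holds for correlations of rank one and fails beyond them. Thermal and speckled-speckle light obey the limit in Eq. (5), while frequency-doubled light exceeds it by an arbitrarily large factor when the same data are processed differently. When noise inside the object and shot noise are both included, suitably designed superthermal light retains an advantage that grows as the logarithm of the photon number. For sparse objects, it lets a pixel-by-pixel correlation reach the information limit of classical ghost imaging.
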